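\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\sys{\mathrm{sys}}
\def\hol{\mathrm{hol}}

\title[Non-ergodic caustics]{Non-ergodic caustics of pseudo-integrable billiards: dimension one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragovi\'c and Radnovi\'c showed that some billiard tables bounded by confocal conics have caustics for which the flow is minimal and not uniquely ergodic.
We find the size of the set of such caustics for a fixed table.
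A) For a class of tables containing all nibbled ellipses, its Hausdorff dimension is at most $1/2$; it was known to have measure zero.
B) The dimension equals $1/2$ for every ellipse with a wall on the minor axis, and also for several walls whose tips lie on distinct confocal ellipses.
C) It equals $1/2$ whenever the trajectories fill an L-shaped domain whose reflex vertex is not the centre.
No arithmetic condition is imposed on the table.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and history}

Poncelet found his porism as a prisoner of war in Saratov and printed it in 1822.
Read as a statement of mechanics, it says that the fate of a billiard ball in an ellipse is decided by one conic, the caustic, which all segments of the trajectory touch.
Either all trajectories with that caustic are closed, or all are equidistributed on their invariant tori.

Two centuries later, Dragovi\'c and Radnovi\'c \cite{DR1,DR2} saw that this alternative fails when the table is bounded by several conics of a confocal family
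\begin{equation}\label{eq:family}
\C_\lambda\ :\ \frac{x^2}{a-\lambda}+\frac{y^2}{b-\lambda}=1,\qquad a>b>0,
\end{equation}
and has reflex angles.
They studied two tables, each depending on parameters $\beta_1<\beta_2<b$.
The table $\D_0$ is the right half of the ellipse $\C_{\beta_1}$ joined to the left half of $\C_{\beta_2}$.
The table $\D_1$ is the ellipse $\C_{\beta_1}$ with a wall on the upper minor semi-axis, running from $\C_{\beta_2}$ to $\C_{\beta_1}$.
The concluding theorem of \cite{DR1} states that for \emph{some} tables $\D_1$ and \emph{some} caustics the flow is minimal and not uniquely ergodic.
Its proof fits the wall to the caustic so as to reproduce an example of Veech \cite{Ve69}.

Later work showed that this behaviour is rare.
Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} proved unique ergodicity for almost every caustic of each table $\D_1$.
Fr\k{a}czek \cite{Fr}, using a criterion of Minsky and Weiss \cite{MW}, did the same for \emph{nibbled ellipses}, which are bounded in each quadrant by a staircase of elliptic and hyperbolic arcs.
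These results do not say whether a given table has any minimal non-ergodic caustic, nor how large the exceptional set is.
We address both questions.

\begin{definition}
A \emph{monotone table} is a bounded domain $\D$ whose boundary consists of finitely many arcs of conics \eqref{eq:family} and segments of the axes, such that near each elliptic arc $\D$ lies only inside the ellipse, and near each hyperbolic arc only between the branches.
Segments of the axes may be two-sided walls.
\end{definition}

Nibbled ellipses, $\D_0$ and $\D_1$ are monotone.
Let $\D(s)$ be the part of $\D$ outside the ellipse $\C_s$, or between the branches of the hyperbola $\C_s$.
The trajectories with caustic $\C_s$ stay in $\D(s)$.
In the phase space they form finitely many connected surfaces, the \emph{leaves}.
A value $s<a$, $s\ne b$, is \emph{regular} if $\C_s$ contains no arc or vertex of $\partial\D$.

\begin{theorem}\label{th:main}
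Let $\D$ be a monotone table.

\emph{(a)} The set of $s$ for which the flow on some leaf is not uniquely ergodic has Hausdorff dimension at most $1/2$.

\emph{(b)} Let $J$ be an open interval of regular values on which one of the following holds:
\begin{itemize}
\item[(W)] $\D$ is an ellipse with finitely many walls on the minor axis, their tips lie on pairwise distinct non-degenerate ellipses \eqref{eq:family}, and $\D(s)$ contains at least one tip;
\item[(L)] after $\D(s)$ is cut along none, one or both of the coordinate axes, each cut being an axis of symmetry of $\D$, some piece is simply connected and has exactly one reflex angle; this angle is $270^\circ$ and its vertex is not the centre.
\end{itemize}
Then the set of $s\in J$ for which the flow on some leaf is minimal and not ergodic for the Lebesgue measure has Hausdorff dimension exactly $1/2$.
\end{theorem}

\begin{corollary}\label{cor:D01}
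For every table $\D_0$ and every table $\D_1$, the minimal non-ergodic caustics form a set of Hausdorff dimension $1/2$ in every open subinterval of $(\beta_2,a)$.
\end{corollary}

The value $1/2$ is also attained on an open dense set of nibbled ellipses of each combinatorial type with a reflex angle, see Example \ref{ex:nibbled}.

The number $1/2$ is familiar from the directions on a \emph{fixed} translation surface.
There Masur \cite{Ma} proved the upper bound.
Equality was obtained for slit tori by Cheung \cite{Ch} and by Cheung, Hubert and Masur \cite{CHM}; it holds exactly when the slit satisfies a Diophantine condition.
For almost every surface, equality was proved in $\mathcal H(2)$ by Athreya and Chaika \cite{AC}, and very recently in all strata by Gottlieb Fenves \cite{GF}; see also \cite{WY,We}.
These theorems do not apply to a confocal table, because a change of the caustic changes the surface itself.
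We have to work along one prescribed curve in the moduli space.

We borrow several ideas.
The comparison of a curve with its tangent horocycles comes from \cite{MW}, and covering by means of a height function from \cite{AAEKMU}.
Non-ergodicity comes from Veech's criterion \cite{Ve69}, and from summable exchanges of area as in \cite{MS,Ch,CM}.
The new step concerns resonances, which are the obstruction on a fixed surface.
We let our Cantor sets pass through them, and then prove that along the curve a random branch is never resonant for long.

Section \ref{sec:flat} reduces the billiard to a family of translation surfaces.
Section \ref{sec:upper} proves the upper bound, and Section \ref{sec:cantor} prepares the lower ones.
Conditions (W) and (L) are treated in Sections \ref{sec:walls} and \ref{sec:L}.
We close with examples and with the cases that remain open.

\section{Billiards and translation surfaces}\label{sec:flat}

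In this section we recall the flat model of a leaf and show that it twists as the caustic moves.
We fix a monotone table and an open interval $J$ of regular values.

\subsection{Flat coordinates}
Put $e=|(a-\lambda)(b-\lambda)(s-\lambda)|^{-1/2}$ and
\begin{gather*}
\ell(s)=\int_{\max(b,s)}^a e\,d\lambda=\int_{-\infty}^{\min(b,s)}e\,d\lambda,\\
X_\gamma(s)=\frac1\ell\int_\gamma^a e\,d\lambda,\qquad
Y_\beta(s)=1-\frac1\ell\int_{-\infty}^\beta e\,d\lambda .
\end{gather*}
A point of $\D(s)$ on the ellipse $\C_\beta$ and the hyperbola $\C_\gamma$ gets the coordinates $X=X_\gamma(s)$, $Y=Y_\beta(s)$.
The minor axis is $X=0$.
For $s<b$, the caustic is $Y=0$ and the major axis is $X=1$.
For $s>b$, the caustic is $X=1$ and the major axis is $Y=0$.

In these coordinates the trajectories have slopes $\pm1$, and the caustic acts as a mirror \cite{DR2}, \cite[\S1.1]{Fr}.
Unfolding turns a leaf into a translation surface $M_s$ with local coordinates $(u,v)=(\pm X,\pm Y)$.
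Up to a bounded change of time, the billiard is the flow in direction $(1,1)$.
The set $\Sigma$ of cone points comes from the reflex angles.

The gluing pattern does not depend on $s\in J$.
So each class $c\in H_1(M_s,\Sigma;\R)$ has a \emph{period function}
$$c(s)=\int_c d\eta,\qquad \eta=v-u,$$
which is a linear combination of $1$, the $X_\gamma$ and the $Y_\beta$.

\begin{lemma}\label{lem:XY}
Let $\beta<\min(b,s)$ and $\max(b,s)<\gamma<a$ on $J$.

\emph{(i)} $X_\gamma'<0<Y_\beta'$ if $s<b$, and $Y_\beta'<0<X_\gamma'$ if $s>b$.

\emph{(ii)} The functions $1$, $X_\gamma$, $Y_\beta$, for distinct $\gamma$ and distinct $\beta$, are linearly independent.
\end{lemma}

\begin{proof}
Use $\ell=\int_b^a e$ for $s<b$, and $\ell=\int_{-\infty}^b e$ for $s>b$.
The logarithmic derivative of each of our integrals is a weighted mean of $1/(2(\lambda-s))$.
This function has the sign of $\lambda-s$ and decreases on each side of $s$.
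Comparing the means, we see that $X_\gamma$ and $1-Y_\beta$ decrease for $s<b$ and increase for $s>b$.

The functions $\ell$, $\ell X_\gamma$, $\ell(1-Y_\beta)$ continue analytically to $\mathrm{Im}\,s>0$.
By moving the contour, each continues across every real point other than $a$, $b$ and its own $\gamma$ or $\beta$.
At its own $\gamma$ or $\beta$, its derivative is unbounded.
This gives (ii).
\end{proof}

Let $c$ be a saddle connection or a closed trajectory in the direction of the flow.
Then $\int_c dv$ is a non-zero combination of the $Y_\beta$, while $\int_c du$ is a combination of $1$ and the $X_\gamma$.
Thus $c(s)\not\equiv0$.
It follows that \emph{for all but countably many $s$ there is no such trajectory, and the flow on $M_s$ is minimal}.
If $\Sigma$ is empty, $M_s$ is a torus and a minimal flow is uniquely ergodic.
From now on $\Sigma\neq\emptyset$.

\subsection{Twisting families}

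\begin{definition}
A \emph{twisting family} is a family of translation surfaces $S_s$, with $s$ in a compact interval $I$, glued in a fixed way from triangles with vertices at the cone points, such that each edge $c$ has holonomy $\hol_s(c)=(c(s),c'(s))$ with $c(s)$ analytic.
\end{definition}

\begin{proposition}\label{prop:twist}
Suppose that the flow on $M_{s_0}$ has no saddle connection.
Then, for $s$ near $s_0$, there are a twisting family $S_s$ and piecewise affine homeomorphisms $M_s\to S_s$ which send the trajectories to vertical lines and preserve the transverse measure.
\end{proposition}

\begin{proof}
Choose a linear coordinate $t$ on $M_{s_0}$ which increases along the flow and is not constant on any saddle connection.
Take the Delaunay decomposition with respect to squares in the coordinates $(R\eta,t/R)$, see \cite[\S2]{Gu}, and cut its quadrilaterals in two.
Each triangle is inscribed in a square with no cone point inside, and its vertices lie on three different sides.
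Hence the vertex of middle height is the leftmost or the rightmost one.
With the edges oriented upwards, this means that $c_1+c_2=c_3$, where $c_1(s_0)$ and $c_2(s_0)$ have opposite signs.

By minimality, the $\eta$-widths of the squares tend to zero as $R\to\infty$.
So all edges become long and nearly parallel to the flow.
Fold such an edge $c$ back to the table.
Since the table is monotone, $X$ and $Y$ have local minima along $c$ only at the value $0$.
Therefore
$$c(s)=2\sum Y_\beta(s)-2\sum X_\gamma(s)+\mathrm{const}+\text{(at most four terms from the ends)},$$
with sums over the reflections off ellipses and hyperbolas.
The first sum has arbitrarily many terms when $c$ is long.
By Lemma \ref{lem:XY}(i), for large $R$ all the $c'(s_0)$ are non-zero and of one sign.
Replacing $\eta$ by $-\eta$ if needed, we take them positive.

The determinant $c_1c_2'-c_1'c_2$ then has the sign of $c_1(s_0)$, as does the determinant of the original edges in the coordinates $(\eta,t)$.
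So the triangles with edges $(c_i,c_i')$ are non-degenerate and coherently oriented.
This persists near $s_0$, and so does the triangulation of $M_s$.
Glue the new triangles into $S_s$ and map the old ones onto them affinely.
These maps preserve $d\eta$.
\end{proof}

Minimality, ergodicity and unique ergodicity are the same for $M_s$ and for the vertical flow on $S_s$.

For a twisting family we fix a norm on homology.
By compactness, $|c|+|c'|+|c''|\le C\|c\|$ on $I$ for all classes, and $\|c\|\le C|\hol_s(c)|$ for all saddle connections of $S_s$.
The signed area spanned by two classes is their Wronskian, and
\begin{equation}\label{eq:wr}
[c,\tilde c]=c\tilde c'-c'\tilde c,\qquad [c,\tilde c]'=c\tilde c''-c''\tilde c .
\end{equation}

\section{The upper bound}\label{sec:upper}

Let $\sys(S)$ be the length of the shortest saddle connection.
Put $g_t=\mathrm{diag}(e^t,e^{-t})$ and $U_h(x,y)=(x+hy,y)$.
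We use two known results.

\emph{Masur's criterion} \cite[Theorem 1.1]{Ma}: if the vertical flow on $S$ is minimal and not uniquely ergodic, then $\sys(g_tS)\to0$ as $t\to+\infty$.

\emph{The Eskin--Masur estimate} \cite[Theorem 5.1]{EM}: for each stratum and $\delta>0$ there are $\rho,C>0$ such that, on any surface $S$ of area one and for any $r\le\rho$, at most $C(r/\sys(S))^{1+\delta}$ holonomy vectors of saddle connections have length at most $r$.

\begin{theorem}\label{th:upper}
For a twisting family, the set of $s$ with $\sys(g_tS_s)\to0$ has Hausdorff dimension at most $1/2$.
\end{theorem}

\begin{proof}
The areas of the $S_s$ are bounded above and below, so the estimate applies uniformly to all $g_tS_s$.
Let $0<\delta<1/4$ and $p=1+2\delta$.
Dyadic summation gives $\sum_{|z|\le\rho}|z|^{-p}\le C\,\sys(S)^{-p}$, the sum being over holonomy vectors.
For $z=(x,y)$ and $\tau\ge0$,
$$\int_{-1}^1|g_\tau U_hz|^{-p}\,dh\le Ce^{-(2-p)\tau}|z|^{-p}.$$
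This is clear for $|x|\ge2|y|$, and otherwise follows by integrating over all $h\in\R$.
Vectors longer than $\rho$ have images longer than $\rho e^{-\tau}/2$.
Hence
\begin{equation}\label{eq:drift}
\int_{-1}^1\sys(g_\tau U_hS)^{-p}\,dh\le Ce^{-(1-2\delta)\tau}\sys(S)^{-p}+B(\tau).
\end{equation}

By Taylor's formula, the affine maps between corresponding triangles of $U_hS_s$ and $S_{s+h}$, and their inverses, have derivatives
$$\mathrm{Id}+\begin{pmatrix}O(h^2)&O(h^2)\\O(h)&O(h)\end{pmatrix}.$$
These stay bounded after conjugation by $g_t$ if $t\ge0$ and $e^t|h|\le1$.
In that range $\sys(g_tS_{s+h})$ and $\sys(g_tU_hS_s)$ agree up to a bounded factor.

Assume $|I|\le1$, choose $\tau$ with $e^{2\tau}$ an integer, and put $f_k(s)=\sys(g_{k\tau}S_s)^{-p}$.
Divide $I$ into $e^{2k\tau}$ equal intervals of generation $k\ge1$, and let $K$ be one of them.
Apply the comparison with $t=k\tau$ and $t=(k+1)\tau$, and use $g_tU_h=U_{he^{2t}}g_t$.
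We find that $f_k$ varies on $K$ by a bounded factor, and by \eqref{eq:drift}
$$\frac1{|K|}\int_Kf_{k+1}\le C_1e^{-(1-2\delta)\tau}\inf_Kf_k+C_1B(\tau),$$
with $C_1$ independent of $\tau$.
Call $K$ \emph{high} if $\inf_Kf_k\ge e^\tau B(\tau)$.
For $\tau$ large and $K$ high, $\int_Kf_{k+1}\le e^{-(1-3\delta)\tau}\int_Kf_k$.

Fix $k_0$, and let $Z_k$ be the union of the intervals of generation $k$ which are high together with their ancestors back to generation $k_0$.
Then $\int_{Z_k}f_k=O(e^{-(1-3\delta)k\tau})$.
So $Z_k$ consists of $O(e^{(1+3\delta)k\tau})$ intervals of length at most $e^{-2k\tau}$, and $\bigcap_kZ_k$ has dimension at most $(1+3\delta)/2$.
Each $s$ in question lies in such an intersection for some $k_0$.
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
All but countably many $s$ are covered by countably many of the neighbourhoods from Proposition \ref{prop:twist}.
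On each, apply Masur's criterion and Theorem \ref{th:upper}.
\end{proof}

\section{Cantor sets of parameters}\label{sec:cantor}

Both lower bounds use the following scheme.
Fix $0<\delta\le1/100$ and a large number $h_0$, and put
$$T_j=h_0^{\delta(1+\delta)^j},\qquad L_j=\log T_j .$$
Note that $\sum1/L_j<\infty$ and $6^j\le L_j^{O(1)}$.
Constants $C$ do not depend on $j$ or $h_0$.

Consider a rooted tree in which each node of level $j$ has a \emph{centre} $s_j$, a \emph{height} $h_j$, and the interval
$$I_j=\{s:|s-s_j|\le h_j^{-2}T_j^{-1/2}\}.$$
Suppose that the children of every node satisfy:
\begin{itemize}
\item[T1] $T_jh_j\le h_{j+1}\le T_j^9h_j$, and the heights of any two of them differ by a factor of at most $C$;
\item[T2] $|s_{j+1}-s_j|\le C/(h_jh_{j+1})$, and the centres of any two of them are at least $1/(Ch_{j+1}^2)$ apart;
\item[T3] there are at least $(h_{j+1}/h_j)^{1-\delta}$ of them.
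\end{itemize}
By T1, $T_j^{1/\delta}\le h_j\le T_j^{9/\delta}$.
For large $h_0$ the intervals are nested, and those of one level are disjoint.
So level $j$ has at most $T_j^{20/\delta}$ nodes.

Choose a branch by picking a child uniformly at random at each step.
Let $\nu$ be the law of its limit point.
``Almost surely'' always refers to $\nu$.

\begin{lemma}\label{lem:dim}
An interval of length $r$ has measure $O(r^D)$, where $D=(1-\delta)/(2+18\delta)$.
Hence a set of full measure has Hausdorff dimension at least $D$.
\end{lemma}

\begin{proof}
Follow a branch with limit $s$.
By T3, $\nu(I_j)\le(h_j/h_0)^{-(1-\delta)}$.
By T2, the other intervals of level $j$ are at least $1/(C'h_j^2)$ away from $I_j$.
If $1/(C'h_{j+1}^2)\le r<1/(C'h_j^2)$, the $r$-neighbourhood of $s$ therefore has measure at most $\nu(I_j)$.
This is $O(r^D)$, because $h_{j+1}\le h_j^{1+9\delta}$.
The last claim is the mass distribution principle.
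\end{proof}

\begin{lemma}\label{lem:an}
Let $\mathcal V$ be a finite-dimensional normed space of analytic functions on a compact interval containing $I_0$.

\emph{(i)} The number of zeros of a non-zero $f\in\mathcal V$ is uniformly bounded.

\emph{(ii)} For each $A$ there is $N\ge3$ with the following property.
Let $\mathcal F_l\subset\mathcal V$ consist of at most $T_l^A$ functions, each of norm at least $T_l^{-A}$.
Then almost surely, for all large $l$, we have $|f(s)|>1/T_{l+N}$ for all $f\in\mathcal F_l$.
\end{lemma}

\begin{proof}
By analyticity and compactness, there is $k\ge1$ with $\max_{0\le i\le k}|f^{(i)}(s)|\ge\|f\|/C$ for all $f$ and $s$.
So the interval splits into a bounded number of pieces, on each of which one of these derivatives stays above $\|f\|/2C$ in absolute value.
Rolle's theorem gives (i).
The same splitting covers $\{|f|\le\rho\|f\|\}$ by boundedly many intervals of length $O(\rho^{1/k})$.
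By Lemma \ref{lem:dim}, the failure of (ii) at $l$ has probability $O\big(T_l^A(T_l^A/T_{l+N})^{D/k}\big)$.
This is summable for large $N$, since $T_{l+N}=T_l^{(1+\delta)^N}$.
\end{proof}

\section{Ellipses with walls}\label{sec:walls}

Here the billiard is a two-sheeted extension of a rotation, and the problem is one of Diophantine approximation on a curve.
We write $\langle x\rangle$ for the distance from $x\in\R^n$ to $\Z^n$ in the maximum norm.
The convergents of $\alpha$ are $p_j/q_j$, with $q_{j+1}=m_jq_j+q_{j-1}$ and $\theta_j=q_j\alpha-p_j$.
We may start the numbering at any convergent.

\subsection{Veech's criterion}
The next two lemmas are a form of the criterion in \cite{Ve69}.
We include proofs because the expansion is needed again below.

\begin{lemma}\label{lem:exp}
For $\omega\in\R$ there are integers $u_j,v_j,e_j$ such that $\varrho_j=\omega-u_j\alpha-v_j$ satisfies
$$|u_j|\le q_j,\qquad|\varrho_j|\le1/q_j,\qquad\varrho_j-\varrho_{j+1}=e_j\theta_j,$$
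$$|e_j|\le\langle q_{j+1}\omega\rangle+m_j\langle q_j\omega\rangle+\langle q_{j-1}\omega\rangle .$$
\end{lemma}

\begin{proof}
Write $q_i\omega=n_i+r_i$ with $n_i\in\Z$ and $|r_i|=\langle q_i\omega\rangle$.
Solve the unimodular system $p_iu_j+q_iv_j=n_i$, $i=j-1,j$.
Then $q_i\varrho_j+\theta_iu_j=r_i$ for $i=j-1,j$.
This system also has determinant $\pm1$, and Cramer's rule gives the first two bounds.

Further, $(u_{j+1}-u_j,v_{j+1}-v_j)=e_j(q_j,-p_j)$ for an integer $e_j$.
Pairing with $(p_{j+1},q_{j+1})$ gives $|e_j|=|n_{j+1}-m_jn_j-n_{j-1}|=|r_{j+1}-m_jr_j-r_{j-1}|$.
\end{proof}

For an interval $K\subset\R$, let $\chi_K(x)$, $x\in\R/\Z$, be the number of lifts of $x$ in $K$, modulo $2$.
A \emph{coboundary} is a function $\psi(x)+\psi(x-\alpha)$ with $\psi$ measurable and $\Z_2$-valued.

\begin{lemma}\label{lem:cob}
If $\sum\langle q_j\omega\rangle<\infty$, then $\chi_K$ is a coboundary for every $K$ of length $2|\omega|$.
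\end{lemma}

\begin{proof}
We have $2\omega=2u_0\alpha+2v_0+\sum_{j\ge0}2e_j\theta_j$.
Modulo $2$, $\chi_K$ is the sum of the functions of consecutive intervals with these signed lengths.
Intervals of length $2\alpha$ or $2$ give coboundaries.
An interval of length $2|\theta_j|$ gives $\chi_{K'}+\chi_{K'+q_j\alpha}$ with $|K'|=|\theta_j|$.
This is the coboundary of $\sum_{0\le i<q_j}\chi_{K'+i\alpha}$, whose support has measure at most $1/m_j$.
Since $\sum|e_j|/m_j<\infty$, the sum of all these transfer functions converges almost everywhere.
\end{proof}

\subsection{Approximation along a curve}

\begin{theorem}\label{th:curve}
Let $\omega=(\omega_1,\dots,\omega_n)$ be analytic on an interval, with $1,\alpha,\omega_1(\alpha),\dots,\omega_n(\alpha)$ linearly independent.
Then the set of irrational $\alpha$ with $\sum_j\langle q_j\,\omega(\alpha)\rangle<\infty$ has Hausdorff dimension at least $1/2$.
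\end{theorem}

\begin{proof}
We build a tree with centres $p_j/q_j$ and heights $q_j$.
The root is an interior fraction with a large denominator $q_0=h_0$.
Put $\hat\omega_j=\omega(p_j/q_j)$, and call an integer $m\in[T_j,2T_j]$ \emph{good} if
$$\langle(mq_j+q_{j-1})\hat\omega_j\rangle\le1/L_j .$$
If there are at least $T_jL_j^{-n}$ good integers, they are the values of $m_j$ for the children.
Otherwise all integers in $[T_j,2T_j]$ are.
Conditions T1--T3 hold.

Let $\alpha$ be the limit of a random branch, and write $\omega=\omega(\alpha)$.
For $k\in\Z^n$ with $|k|\le L_j^{O(1)}$, for $q\le3T_jq_j$ and for large $j$, we have $|qk\cdot(\omega-\hat\omega_j)|\le T_j^{-5}$.
By Lemma \ref{lem:dim}, it suffices to show that almost surely $m_j$ is good for all large $j$.
Then $\langle q_{j+1}\omega\rangle\le2/L_j$, and we let $\delta\to0$.

\emph{Step 1.}
Suppose that $\langle q_jk\cdot\omega\rangle>T_j^{-1/2}$ for all $0<|k|\le L_j^{2n}$.
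By the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Chapter 2]{KN}, the points $(mq_j+q_{j-1})\hat\omega_j$ then have discrepancy $O(L_j^{-2n})$ modulo $\Z^n$.
So the proportion of good $m$ is $(2/L_j)^n+O(L_j^{-2n})$, and $m_j$ is good if $j$ is large.

\emph{Step 2.}
Fix $A$ and put $\kappa=L_j^{-(nA+n+1)}$.
We claim that almost surely, for large $j$ and all $|k|\le L_j^A$,
\begin{equation}\label{eq:back}
\langle q_{j+1}k\cdot\omega\rangle\le T_{j+1}^{-1/2}\ \Longrightarrow\ \langle q_j\,d\,k\cdot\omega\rangle\le T_j^{-4/3}\ \text{ for some }1\le d\le2/\kappa .
\end{equation}
Put $x=q_jk\cdot\hat\omega_j$, $y=q_{j-1}k\cdot\hat\omega_j$ and $\rho=T_j^{-1/2}$.
Let $Z$ be the set of integers $m\in[T_j,2T_j]$ with $\langle mx+y\rangle\le\rho$.
The hypothesis of \eqref{eq:back} gives $m_j\in Z$.
The probability that, for some $k$, both $m_j\in Z$ and $|Z|<\kappa T_j$ is at most $(3L_j^A)^n\kappa L_j^n=3^n/L_j$.
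By the Borel--Cantelli lemma we may assume that $|Z|\ge\kappa T_j$.

We now use Vinogradov's argument.
Two elements of $Z$ differ by some $d\le2/\kappa$, so $\theta=\langle dx\rangle\le2\rho$.
Suppose $\theta>0$.
Along a residue class modulo $d$, the point $mx+y$ moves by steps $\theta$.
It comes within $\rho$ of an integer in at most $T_j\theta/d+2$ passages, of at most $4\rho/\theta$ steps each.
Thus $\kappa T_j\le4\rho T_j+8d\rho/\theta$, that is, $\theta\le16d\rho/(\kappa T_j)$.
This proves \eqref{eq:back}.

\emph{Step 3.}
Let $\mathcal F_l$ consist of the functions $k\cdot\omega(\alpha)-u\alpha-v$ with integer coefficients, $0<|k|\le T_l$ and $|u|,|v|\le T_l^{10/\delta}$.
Their norms are bounded below, by linear independence.
Take $N$ from Lemma \ref{lem:an}(ii).

Suppose that the hypothesis of Step 1 fails for a large $j$, and put $l=j-N-1$.
Applying \eqref{eq:back} $N+2$ times, we obtain $k\neq0$ with $|k|\le L_l^{O(1)}$ and
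$$\langle q_ik\cdot\omega\rangle\le T_i^{-5/4},\qquad l-1\le i\le l+N .$$
Apply Lemma \ref{lem:exp} to the number $k\cdot\omega$.
The integers $e_i$, $l\le i<l+N$, vanish.
Hence $|\varrho_l|=|\varrho_{l+N}|\le1/T_{l+N}$.
But $\varrho_l$ is the value at $\alpha$ of a function from $\mathcal F_l$.
Almost surely this happens for only finitely many $l$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(b) under condition (W)}
Let $Y_0$ be the coordinate of the boundary ellipse, and $Y_1,\dots,Y_n$ those of the tips in $\D(s)$.
Fold the table along the minor axis.
The billiard in the half-ellipse unfolds to the linear flow on
$$\R/4\Z\times\R/2Y_0\Z\quad(s<b),\qquad\R/2\Z\times\R/4Y_0\Z\quad(s>b).$$
The minor axis lifts to two circles $u=\mathrm{const}$ in the first case, and to one in the second.
The return map to such a circle, scaled to length one, is the rotation by $\alpha=2/Y_0$, respectively $\alpha=1/(2Y_0)$.

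The original billiard is the $\Z_2$-extension that records the half in which the ball is.
It is connected, because there is a tip.
Its cocycle counts the passages through the gaps between the walls.
The $i$-th tip gives two jumps of the cocycle, at the ends of an interval $K_i$ of length $2\omega_i$, where
$$\omega_i=\frac{Y_i}{2Y_0}\quad(s<b),\qquad\omega_i=\frac14\pm\frac{Y_i}{4Y_0}\quad(s>b).$$
So the cocycle is $\sum\chi_{K_i}$ plus a constant, which does not depend on $s\in J$.
If this constant is $1$, we absorb it by adding $1/2$ to $\omega_1$.

By Lemma \ref{lem:XY}, $\alpha$ is an analytic parameter on $J$, and $1,\alpha,\omega_1,\dots,\omega_n$ are linearly independent.
By Theorem \ref{th:curve} and Lemma \ref{lem:cob}, the cocycle is a coboundary on a set of dimension at least $1/2$.
There the extension has an invariant set of half the total measure.
Removing countably many $s$ gives minimality, and part (a) gives the equality of dimensions.\qed

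\section{Billiards in L-shaped domains}\label{sec:L}

Recall that $\mathcal H(2)$ is the stratum of translation surfaces of genus two with one cone point.
The aim of this section is the following result.

\begin{theorem}\label{th:H2}
Let $S_s$ be a twisting family in $\mathcal H(2)$ whose period functions span a space of dimension at least three.
Then the set of $s$ for which the vertical flow is minimal and not ergodic has Hausdorff dimension $1/2$.
\end{theorem}

A vertical saddle connection $c$ has $c(s)=0\neq c'(s)$, so the flow is minimal for all but countably many $s$.
By Theorem \ref{th:upper}, only the lower bound for non-ergodic parameters has to be proved.

\subsection{Pairs of cylinders}
By \cite[Theorem 1.7]{Mc}, a surface in $\mathcal H(2)$ splits in infinitely many ways into a cylinder $C_w$ with core class $w$ and a torus slit along a segment $w$.
Let $\Lambda(w)\subset H_1(S;\Z)$ be the lattice of this torus.

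If $v\in\Lambda(w)$ is primitive and $0<|[v,w]|<\mathrm{area}\,\Lambda(w)$, the closed geodesics in direction $v$ through the ends of the slit cut the torus into a cylinder $C_v$ and a parallelogram with sides $v,w$.
We then call $(v,w)$ an \emph{L-pair}.
The resulting decomposition into two cylinders and a parallelogram is symmetric in $v$ and $w$.
There are infinitely many such $v$.
Indeed, if $w$ is parallel to a primitive lattice vector, it is shorter than that vector, and any $v$ completing the latter to a basis will do; otherwise use convergents.

Let $(v,z)$ be a basis of $\Lambda(w)$ with $[v,z]$ and $[v,w]$ of the same sign.
Then $z-w$ is the class of a saddle connection crossing $C_v$, and $[v,z-w]$ has that sign too.
Two classes that cross a cylinder in the same direction differ by a multiple of its core.
The two cores, with one crossing class for each cylinder, form a basis of $H_1(S;\Z)$.

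We also need a count of lattice points.

\begin{lemma}\label{lem:count}
Let $R$ be large and $1/R\le|\alpha|\le1/2$.
For some $Q\in[R/10,R^2]$ there are at least $Q/(C\log R)$ coprime pairs $(p,q)$ with $Q\le q\le2Q$ and $1/5\le p+q\alpha\le4/5$.
\end{lemma}

\begin{proof}
Take coprime $p_0,q_0$ with $1\le q_0\le R$ and $|q_0\alpha-p_0|<1/R$.
Then $q_0\ge2$.
Put $Q=q_0R/20$ and $n=pq_0+qp_0$.
For $Q\le q\le2Q$ we have $|p+q\alpha-n/q_0|<1/10$.
So every integer $n\in[q_0/3,2q_0/3]$ is admissible, and there are at least $q_0/C$ of them.

Complete $n$ to unimodular coordinates $(n,m)$ on $\Z^2$.
For fixed $n$, the range of $q$ corresponds to at least $R/20-1$ consecutive values of $m$.
Since $n\le R$, inclusion--exclusion shows that at least $R/(C\log R)$ of them are coprime to $n$.
\end{proof}

\subsection{Construction of the tree}
A node of level $j$ will be a pair of classes $(w_{j-1},w_j)$ which is an L-pair on $S_s$ for all $s\in I_j$, with
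$$w_j(s_j)=0,\qquad h_j=w_j'(s_j)\ge w_{j-1}'(s_j)>0 .$$
Let $A_j(s)$ be the area of $C_{w_j}$, let $E_j(s)=|[w_{j-1},w_j]|$, and put $\varepsilon_j=E_j(s_j)$.
For a constant $c_0>0$ we shall maintain
\begin{equation}\label{eq:ind}
A_{j-1},A_j\ge c_0/2\ \text{ on }I_j,\qquad\varepsilon_j\ge c_06^{-j}.
\end{equation}

\subsubsection*{The root}
By Theorem \ref{th:upper}, there is an interior point $s^*$ such that $g_tS_{s^*}$ converges in the stratum along a sequence $t\to\infty$.
On the limit, choose an L-pair whose vertical components are positive, the second larger than the first.
It gives L-pairs $(w_{-1},w_0)$ on $S_{s^*}$ with all three areas bounded below, and with $w_0'(s^*)$ of order $e^t$.

The two cores and two suitable crossing classes have $|c(s^*)|\le Ce^{-t}$ and $\|c\|\le Ce^t$.
By \eqref{eq:wr}, the three areas change by $O(e^{-2t})$ when $s$ moves by $O(e^{-2t})$.
The three parallelograms stay non-degenerate, so the L-pair persists.
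Within this range $w_0$ has a zero $s_0$.
We obtain roots with $h_0$ arbitrarily large and with all three areas at least $c_0$ on $I_0$, where $c_0$ does not depend on $h_0$.

\subsubsection*{The children}
Choose the basis $(w_{j-1},z_j)$ of $\Lambda(w_j)$ for which $[w_{j-1},z_j]$ has the sign of $[w_{j-1},w_j]$ and
$$\alpha_j=z_j(s_j)/w_{j-1}(s_j)\in(-1/2,1/2].$$
Put $y_j=z_j-w_j$ and $\mu_j=A_{j-1}(s_j)/\varepsilon_j$.
Then $1/C\le\mu_j\le C6^j$, and $y_j$ crosses $C_{w_{j-1}}$.
At $s_j$ the classes $y_j$ and $\mu_jw_j+\alpha_jw_{j-1}$ have the same holonomy.
Since $|w_{j-1}(s_j)|=\varepsilon_j/h_j$, we have $\|w_{j-1}\|,\|w_j\|\le Ch_j$ and $\|y_j\|\le C(1+\mu_j)h_j$.
By Taylor's formula,
\begin{equation}\label{eq:y}
y_j(s)=\mu_jw_j(s)+\alpha_jw_{j-1}(s)+O(6^jh_j^{-3})\quad\text{on }I_j .
\end{equation}

Call the node \emph{resonant} if $|\alpha_j|<T_j^{-4}$.
Its children are the pairs $(w_j,w_{j+1})$ with $w_{j+1}=pw_{j-1}+qz_j$, chosen as follows; we write $\lambda=p+q\alpha_j$.
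\begin{itemize}
\item At a resonant node, $p=1$ and $Q\le q\le2Q$ with $Q=T_j$. Here $\lambda=1+O(T_j^{-3})$.
\item At any other node, $(p,q)$ runs over the pairs of Lemma \ref{lem:count} with $R=T_j^4$. Here $1/5\le\lambda\le4/5$.
\end{itemize}

At $s_j$, the class $w_{j+1}$ has the holonomy of $\lambda w_{j-1}+q(1+\mu_j)w_j$.
Hence $|w_{j+1}(s_j)|=\lambda\varepsilon_j/h_j$, and $H=w_{j+1}'(s_j)$ lies between $q(1+\mu_j)h_j$ and $q(1+\mu_j)h_j+2h_j$.
Also $\|w_{j+1}\|\le CH$, so $w_{j+1}'=H(1+O(h_j^{-2}))$ on $I_j$.
Therefore $w_{j+1}$ has a unique zero $s_{j+1}$ in $I_j$, within $C/(h_jH)$ of $s_j$.
With $h_{j+1}=w_{j+1}'(s_{j+1})$, this gives T1, T3 and the first half of T2.

For two children $w,\tilde w$, the determinant $|[w,\tilde w]|$ is at least the area of the torus, hence at least $c_0/2$.
Evaluating it at the zero of $w$ gives the second half of T2.

For $|s-s_j|\le C/(h_jH)$ we have $|w_j|\le C'/H$ and $|w_{j+1}|\le C'/h_j$.
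By \eqref{eq:wr}, $[w_j,w_{j+1}]$ has bounded derivative there.
Likewise $E_j$ has bounded derivative on $I_j$.
Thus
\begin{equation}\label{eq:E}
E_j=\varepsilon_j+O(h_j^{-2})\ \text{ on }I_j,\qquad E_{j+1}=\lambda\varepsilon_j+O(h_j^{-2})\ \text{ on }I_{j+1},
\end{equation}
and $[w_j,w_{j+1}]$ has the sign of $[w_j,w_{j-1}]$.

The torus $\Lambda(w_j)$ has area $A_{j-1}+E_j$.
So $(w_j,w_{j+1})$ is an L-pair on $I_{j+1}$, and
\begin{equation}\label{eq:A}
A_{j+1}=A_{j-1}+E_j-E_{j+1}\ge A_{j-1}-C/T_j .
\end{equation}
For large $h_0$ the sum $\sum C/T_j$ is less than $c_0/2$, and $\varepsilon_{j+1}\ge\varepsilon_j/6$.
This maintains \eqref{eq:ind}, and the tree is constructed.

\subsection{Resonances do not last}
A resonant step leaves $\varepsilon_j$ almost unchanged.
On the Veech surfaces of L-shaped polygons this can go on for ever.
The next proposition shows that along our curve it almost never does.

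\begin{proposition}\label{prop:res}
There is $N$ such that almost every branch contains only finitely many runs of $N+3$ consecutive resonant nodes.
\end{proposition}

\begin{proof}
Let $q_j$ be the value of $q$ chosen at level $j$.
All levels below are large.

\emph{Step 1: recurrences.}
Suppose that the nodes of levels $j-1$ and $j$ are resonant.
Then $(w_j,z_{j-1})$ is a basis of $\Lambda(w_{j-1})$, and $[w_j,z_{j-1}]=[w_{j-2},z_{j-1}]$ has the sign of $[w_j,w_{j-1}]$.
So $y_{j-1}$ crosses $C_{w_j}$, in the same direction as $y_{j+1}$.
For an integer $n_j$ we get
\begin{equation}\label{eq:rec}
w_{j+1}=w_{j-1}+q_j(w_j+y_j),\qquad y_{j+1}=y_{j-1}+n_jw_j .
\end{equation}

Evaluate at $s_{j+1}$, where $w_{j+1}=0$ and $|w_j|=\varepsilon_{j+1}/h_{j+1}$.
Here $h_{j+1}\le C36^jT_{j-1}T_jh_{j-1}$.
So the remainders in \eqref{eq:y}, for $j-1$ and for $j$, are at most $T_j^{-10}|w_j|$.
The first recurrence gives
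$$w_{j-1}/w_j=-q_j(1+\mu_j)(1+O(T_j^{-3})).$$
Also $|w_{j-2}|\le C/h_{j-1}$, so that $|\alpha_{j-1}w_{j-2}/w_j|\le T_j^{-1.9}$.
Put $\sigma_j=\mu_{j-1}(1+\mu_j)$, a number that does not depend on the child.
The second recurrence and \eqref{eq:y} give
$$\alpha_{j+1}=n_j+y_{j-1}/w_j=n_j-q_j\sigma_j+O(T_j^{-1.9}).$$
Hence every resonant child satisfies $|n_j-q_j\sigma_j|\le T_j^{-3/2}$.

\emph{Step 2: the coefficients are periodic.}
The branch passes from a resonant node with fewer than $T_j/L_j$ resonant children to one of those children with probability at most $2/L_j$.
Almost surely this happens only finitely often.

Apart from these exceptions, if levels $j-1,j,j+1$ are resonant, the node of level $j$ has two resonant children whose values of $q$ differ by some $d\le2L_j$.
By Step 1, $\sigma_j$ is within $2T_j^{-3/2}$ of some $\bar\sigma_j\in\frac1d\Z$.
Then $|n_j-q_j\bar\sigma_j|\le5T_j^{-1/2}<1/d$, and so
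$$n_j=q_j\bar\sigma_j .$$

By \eqref{eq:wr}, $A_{j-2}=|[w_{j-2},y_{j-1}]|$ varies by $O(6^jh_{j-1}^{-2})$ on $I_{j-1}$.
Together with \eqref{eq:E} and \eqref{eq:A}, this gives $\mu_{j+1}=\mu_{j-1}+O(T_j^{-2})$ inside a run.
Hence $\sigma_{j+2}=\sigma_j+O(T_j^{-1})$.
As the denominators are small, $\bar\sigma_{j+2}=\bar\sigma_j$.

Now suppose that levels $l-1,\dots,l+N+1$ are resonant.
For $l\le j\le l+N$, the recurrences \eqref{eq:rec} hold with $n_j=q_j\bar\sigma_j$ and $\bar\sigma_j>0$ of period two.
There are only $L_l^{O(1)}$ possible pairs $(\bar\sigma_l,\bar\sigma_{l+1})$.

Let $t_j>0$ be the sequence of period two with $t_{j-1}(1+t_j)=\bar\sigma_j$.
It exists because $t(1+\bar\sigma_l/(1+t))$ increases from $0$ to $\infty$, and it satisfies $t_j^{\pm1}\le L_l^{O(1)}$.
The real classes
$$\xi_j=y_j-t_jw_j,\qquad\zeta_j=y_j+(1+t_{j-1})w_j$$
separate the recurrences:
\begin{equation}\label{eq:sep}
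\xi_{j+1}=\xi_{j-1}-q_jt_{j-1}\xi_j,\qquad\zeta_{j+1}=\zeta_{j-1}+q_j(1+t_j)\zeta_j .
\end{equation}
At the limit point $s$ of the branch, $|\xi_{l+N}|$ and $|\zeta_{l+N}|$ are at most $L_l^{O(1)}/h_{l+N}\le T_{l+N}^{-50}$.

\emph{Step 3: both sequences decrease.}
We claim that, for a suitable $N$, almost surely every run with large $l$ satisfies
\begin{equation}\label{eq:decr}
|\xi_{l+3}(s)|<|\xi_{l+2}(s)|,\qquad|\zeta_{l+3}(s)|<|\zeta_{l+2}(s)| .
\end{equation}
Suppose the first inequality fails.
By \eqref{eq:sep}, $|\xi_j(s)|$ is then non-decreasing for $l+2\le j\le l+N$.
Going back three steps, we get $|\xi_{l-1}(s)|,|\xi_l(s)|\le1/T_{l+N}$.

The classes $w_{l-1},w_l,y_{l-1},y_l$ form a basis of $H_1(S;\Z)$.
So $w_{l-1},w_l,\xi_{l-1},\xi_l$ have determinant $\pm1$, and their norms are at most $h_l^2$.
By hypothesis, the map from classes to period functions has a kernel of dimension at most one.
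The plane spanned by $\xi_{l-1},\xi_l$ contains a unit vector orthogonal to this kernel.
By Cramer's rule, its coefficients are $O(h_l^6)$.
Thus one of the functions $\xi_{l-1},\xi_l$ has norm at least $T_l^{-55/\delta}$.

This function is determined, up to two choices, by the node of level $l$ and by $(\bar\sigma_l,\bar\sigma_{l+1})$.
So Lemma \ref{lem:an}(ii), with $A=55/\delta$, gives an $N$ for which this almost surely happens only finitely often.
The argument for $\zeta$ is the same.

\emph{Step 4: this is unlikely.}
By \eqref{eq:sep} and \eqref{eq:decr}, the ratios $|\xi_{l+2}/\xi_{l+1}|$ and $|\zeta_{l+2}/\zeta_{l+1}|$ are at most $T_l^{-9/10}$ at $s$.
Expanding \eqref{eq:sep} into continued fractions, we find at $s$
\begin{align*}
\frac{\xi_{l-1}}{t_{l-1}\xi_l}&=q_l+\frac1{t_{l-1}t_l\,\big(q_{l+1}+O(T_l^{-4/5})\big)},\\
-\frac{\zeta_{l-1}}{(1+t_l)\zeta_l}&=q_l+\frac1{(1+t_{l-1})(1+t_l)\,\big(q_{l+1}+O(T_l^{-4/5})\big)} .
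\end{align*}
Let $F$ be the first left-hand side minus the second, and put
$$\Delta=\frac1{t_{l-1}t_l}-\frac1{(1+t_{l-1})(1+t_l)}\ge L_l^{-O(1)} .$$
The term $q_l$ cancels, and we obtain $|\Delta/F(s)-q_{l+1}|<1/2$.

Fix the node of level $l$ and the pair $(\bar\sigma_l,\bar\sigma_{l+1})$.
This fixes the function $\Delta/F=G_1/G_2$, where $G_1,G_2$ are quadratic forms in the period functions.
The sets
$$V_q=\{s:4(G_1-qG_2)^2<G_2^2\},\qquad q\in\Z\cap[T_{l+1},2T_{l+1}],$$
are disjoint.
By Lemma \ref{lem:an}(i), applied to the space of quartic forms in the period functions, each $V_q$ has boundedly many components.
Together they form $O(T_{l+1})$ disjoint intervals.

The node has at most $2T_l$ children, also with disjoint intervals.
For two families of disjoint intervals, the number of intersecting pairs is at most the total number of intervals.
So only $O(T_{l+1})$ pairs $(q_l,q_{l+1})$ are compatible with $s\in V_{q_{l+1}}$.
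Each has conditional probability $O(1/(T_lT_{l+1}))$.

Summing over $(\bar\sigma_l,\bar\sigma_{l+1})$, we see that a run as in Steps 2 and 3 has probability at most $L_l^{O(1)}/T_l$.
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H2}]
By \eqref{eq:E} and \eqref{eq:ind}, $\varepsilon_{j+1}/\varepsilon_j$ is at most $1+O(T_j^{-3})$ at a resonant node, and at most $5/6$ at any other.
By Proposition \ref{prop:res}, $\sum E_j(s)<\infty$ almost surely.

Fix such an $s$.
On $S_s$, the cylinders $C_{w_{j-1}}$ and $C_{w_{j+1}}$ lie in the same slit torus, and miss parts of it of areas $E_j$ and $E_{j+1}$.
So the sets $C_{w_{2j}}$ converge in measure to a set $\Omega$.
By \eqref{eq:ind}, both $\Omega$ and its complement have area at least $c_0/2$.

In time $t$, the vertical flow carries out of $C_{w_j}$ a set of area at most $t|w_j(s)|\le Ct/h_j$.
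Hence $\Omega$ is invariant, and the flow is not ergodic.
Apply Lemma \ref{lem:dim} and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(b) under condition (L)}
Folding along axes of symmetry maps a leaf of $\D$ onto the leaf of the piece and commutes with the flows.
Non-ergodicity passes to this covering leaf, which is minimal for all but countably many $s$.
The folded table is monotone, so we may assume that no cut is made.

In flat coordinates the piece has one angle of $270^\circ$, and its other angles are right.
By the Gauss--Bonnet formula it is an L-shaped hexagon, and $M_s\in\mathcal H(2)$.
The period functions are spanned by its two heights and its two widths.
The heights are combinations of the $Y_\beta$, and the widths are combinations of $1$ and the $X_\gamma$.
By Lemma \ref{lem:XY}(ii), the span has dimension at least three unless the ratio of the heights and the ratio of the widths are both constant.

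For $s<b$, the three horizontal sides lie on distinct levels among $0$ and the $Y_\beta$, so the ratio of the heights is not constant.
For $s>b$, the levels are among $0$ and the $\pm Y_\beta$.
The ratio is then constant only for the levels $-Y_\beta,0,Y_\beta$, that is, when the reflex vertex is on the major axis.
In the same way, for $s>b$ the ratio of the widths is constant only when that vertex is on the minor axis.
Since the vertex is not the centre, Proposition \ref{prop:twist} and Theorem \ref{th:H2} apply.
Part (a) gives the equality of dimensions.\qed

\subsection{Examples}

\begin{example}[The tables $\D_0$ and $\D_1$]
The table $\D_1$ satisfies \emph{(W)} on $(\beta_2,b)$ and on $(b,a)$.
The table $\D_0$ is symmetric in the major axis, and its upper half satisfies \emph{(L)} on the same intervals.
This proves Corollary \ref{cor:D01}.
With $n$ tips in $\D(s)$, condition \emph{(W)} gives leaves of genus $n+1$, so the bound $1/2$ is attained in every genus at least two.
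\end{example}

\begin{example}[Nibbled ellipses]\label{ex:nibbled}
Take a nibbled ellipse with at least one reflex angle, and let $\gamma$ be the largest parameter of its hyperbolic sides.
Suppose that only one side lies on $\C_\gamma$, up to reflections in the axes of symmetry of the table.
This holds on an open dense set of parameters, and for all tables symmetric in both axes.
For $s$ slightly smaller than $\gamma$, the folded domain is a rectangle with one corner removed, so \emph{(L)} holds.
Hence the set of measure zero in the theorem of \cite{Fr} has Hausdorff dimension exactly $1/2$.
\end{example}

\begin{example}[Three quarters of an ellipse]
Here the reflex vertex is the centre.
The leaves are tori for $s<b$, and affine images of a square-tiled surface for $s>b$.
By the Veech dichotomy \cite{Ve89}, every minimal flow is uniquely ergodic.
So the centre has to be excluded in \emph{(L)}.
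\end{example}

\begin{remark}
On intervals where neither \emph{(W)} nor \emph{(L)} holds, for instance where $\D(s)$ has several angles of $270^\circ$ not related by a symmetry, we have proved only the upper bound.
We do not know the local dimension there, and we make no claim about tables that are not monotone.
\end{remark}

\begin{thebibliography}{AAEKMU}

\bibitem[AAEKMU]{AAEKMU} H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh, C. Uyanik, \emph{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math. Soc. 23 (2021).

\bibitem[AC]{AC} J. Athreya, J. Chaika, \emph{The Hausdorff dimension of non-uniquely ergodic directions in $\mathcal H(2)$ is almost everywhere $1/2$}, Geom. Topol. 19 (2015).

\bibitem[Ch]{Ch} Y. Cheung, \emph{Hausdorff dimension of the set of nonergodic directions}, Ann. of Math. 158 (2003).

\bibitem[CHM]{CHM} Y. Cheung, P. Hubert, H. Masur, \emph{Dichotomy for the Hausdorff dimension of the set of nonergodic directions}, Invent. Math. 183 (2011).

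\bibitem[CM]{CM} Y. Cheung, H. Masur, \emph{Minimal nonergodic directions on genus 2 translation surfaces}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[DR1]{DR1} V. Dragovi\'c, M. Radnovi\'c, \emph{Bicentennial of the Great Poncelet Theorem (1813--2013): current advances}, Bull. Amer. Math. Soc. 51 (2014); arXiv:1212.6867.

\bibitem[DR2]{DR2} V. Dragovi\'c, M. Radnovi\'c, \emph{Pseudo-integrable billiards and arithmetic dynamics}, J. Mod. Dyn. 8 (2014).

\bibitem[EM]{EM} A. Eskin, H. Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[Fr]{Fr} K. Fr\k{a}czek, \emph{Recurrence for smooth curves in the moduli space and application to the billiard flow on nibbled ellipses}, Anal. PDE 14 (2021); arXiv:1904.12715.

\bibitem[FSU]{FSU} K. Fr\k{a}czek, R. Shi, C. Ulcigrai, \emph{Genericity on curves and applications: pseudo-integrable billiards, Eaton lenses and gap distributions}, J. Mod. Dyn. 12 (2018).

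\bibitem[GF]{GF} I. Gottlieb Fenves, \emph{The Hausdorff dimension of nonergodic directions is $1/2$ on almost every translation surface}, arXiv:2612.25047.

\bibitem[Gu]{Gu} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).

\bibitem[KN]{KN} L. Kuipers, H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem[Ma]{Ma} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992).

\bibitem[MS]{MS} H. Masur, J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem[Mc]{Mc} C. McMullen, \emph{Dynamics of $SL_2(\R)$ over moduli space in genus two}, Ann. of Math. 165 (2007).

\bibitem[MW]{MW} Y. Minsky, B. Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

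\bibitem[Ve69]{Ve69} W. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. 140 (1969).

\bibitem[Ve89]{Ve89} W. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989).

\bibitem[We]{We} Y. Wei, \emph{Hausdorff dimension of nonergodic directions in higher genus via effective equidistribution}, arXiv:2611.07833.

\bibitem[WY]{WY} Y. Wei, P. Yang, \emph{Hausdorff dimension of non-uniquely ergodic directions in eigenform loci}, arXiv:2607.24181.

\end{thebibliography}
\end{document}
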